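\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{fact}[tm]{Fact}
\newtheorem{defi}[tm]{Definition}

\newcommand\n{\noindent}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\X{{\mathfrak X}}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\LL{{\mathcal L}}
\newcommand\fine{\hspace*{\fill}$\square$\medskip}

\title{An elementary proof that the Green-Griffiths singularities detect primitive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
De Cataldo and Migliorini have shown, by means of the Decomposition and Relative Hard Lefschetz Theorems, that the Green-Griffiths singularities of a primitive middle dimensional class detect the vanishing of the class and of its restrictions to hyperplane sections. We deduce this from the Andreotti-Frankel theorem and the topology of an ordinary double point, by way of a Hartogs property for a single sheaf. In the last section we determine the embeddings for which the global statement, originally asserted for all embeddings, fails.
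\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}
Green and Griffiths \cite{gg}, building on Thomas \cite{th}, have recast the Hodge conjecture in terms of singularities of normal functions. In \cite{dcm}, de Cataldo and Migliorini attach global and local singularity invariants to a primitive class $\zeta\in H^{2n}(X)$ on a projective manifold of dimension $2n$. Their main result, Propositions 3.6 and 3.7 of \cite{dcm}, is that these invariants detect the vanishing of $\zeta$ and of its restrictions to the hyperplane sections $\X_p$.

Their argument is short, but it rests on the Decomposition Theorem, the Relative Hard Lefschetz Theorem \cite{bbd} and results of SGA 7 on pencils of high degree. Brosnan, Fang, Nie and Pearlstein \cite{bfnp} combine the Decomposition Theorem with a weak Lefschetz theorem for perverse sheaves. Beilinson \cite{be} combines it with the Fourier-Radon transform of perverse sheaves.

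In this note we work with one ordinary sheaf $\F$, whose stalks are the groups $H^{2n}(X,\X_p)$. If the singularity of $\zeta$ at $p$ vanishes, then $\zeta$ lifts to a section of $\F$ over the smooth hyperplane sections near $p$. This section extends in codimension one by a dimension count at a node. The remaining locus has codimension two and is dealt with by the Andreotti-Frankel theorem. Thus $\zeta$ lifts to $H^{2n}(X,\X_p)$, and so it restricts to zero on $\X_p$. The global statement is the same argument applied to the zero linear form.

We use no form of Hard Lefschetz, no Hodge theory and no Picard-Lefschetz formula. The Decomposition Theorem appears only because the invariants of \cite{dcm} are defined through it. The core statement, Proposition \ref{core}, does not involve it and also holds over the integers (Remark \ref{int}).

One correction is needed. Proposition 3.7.(i) of \cite{dcm} (we refer throughout to the arXiv version) is asserted for every embedding, but it is false for a quadric surface in $\PP^3$. We prove it for all the embeddings for which it is true. We obtain Proposition 3.6 of \cite{dcm} for every embedding, and Proposition 3.7.(ii) with $m\geq 2$ in place of $m\gg0$.

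\S\ref{prel} fixes the notation and states the classical facts we need. \S\ref{main} contains the proof; the results of \cite{dcm} are Propositions \ref{zero} and \ref{sing}. \S\ref{exc} treats the exceptional embeddings.

Several ideas come from earlier work. Lemma \ref{two} is an elementary case of the affine vanishing that underlies the perverse weak Lefschetz theorem of \cite{bfnp}. Reading global information at the origin of the space of linear forms is a feature of the Fourier transform approach \cite{be}, where it is credited to Drinfeld. The extension of local systems given by relative cohomology was studied by Otwinowska and Saito \cite[\S2]{os}. When the vanishing cohomology is non zero, Schnell \cite{sc} proves the global statement using Lefschetz pencils and classical Hodge theory. The bound $m\geq2$ can also be derived from Dimca and Saito \cite[Theorem 6]{ds}. What we believe to be new is the elementary proof of the local statement.

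\section{Preliminaries on hyperplane sections}
\label{prel}

\subsection{Set-up}
Coefficients are rational, except in Remark \ref{int}. We fix the following notation:

- $X\subseteq\PP^d$ is a connected projective manifold of dimension $2n\geq2$, with hyperplane bundle $\LL$;

- $V$ is the space of linear forms on $\C^{d+1}$, $\PP$ is the projective space of lines in $V$, and $X^\vee\subseteq\PP$ is the dual variety;

- for a subset $S$ of $\PP$ or of $V$, we set $\X_S=\{(x,v)\in X\times S : v(x)=0\}$; in particular $\X_p$ is a hyperplane section for $p\in\PP$, and $\X_0=X$ for $0\in V$;

- $q:\X_\PP\to X$ and $\pi:\X_\PP\to\PP$ are the projections;

- for $U\subseteq\PP$ open in the classical topology, $U^*=U\setminus X^\vee$; the letter $t$ always denotes a point of $\PP^*$;

- $P\subseteq H^{2n}(X)$ is the space of primitive classes, i.e.\ the kernel of the cup product with $c_1(\LL)$.

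\subsection{Two classical facts}
Besides standard sheaf theory (base change, the Leray spectral sequence, constructibility of direct images), we use the following two facts.

\begin{fact}
\label{af}
{\rm (Andreotti-Frankel \cite{af}.)} If $M$ is a Stein manifold of dimension $N$, then $H^k(M)=0$ for $k>N$. Dually, $H^k_c(M)=0$ for $k<N$.
\end{fact}

\begin{fact}
\label{lef}
{\rm (Lefschetz; see \cite[\S\S1, 2, 5]{la} or \cite[Ch.~2]{vo}.)} The variety $X^\vee$ is irreducible or empty, and $\pi$ is a fiber bundle over $\PP^*\neq\emptyset$. Suppose that $X^\vee$ is a hypersurface. Let $a$ be a general point of $X^\vee$, and let $\Delta$ be a small disc transversal to $X^\vee$ at $a$. Then $\X_\Delta$ retracts by deformation onto $\X_a$. Up to homotopy, it is obtained from $\X_t$, $t\in\Delta\setminus\{a\}$, by attaching one cell of dimension $2n$.
\end{fact}

By Fact \ref{af} applied to $X\setminus\X_t$, the Gysin map $H^{2n}(\X_t)\to H^{2n+2}(X)$ is injective. Hence $\zeta\in P$ if and only if $\zeta_{|\X_t}=0$.

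\subsection{The sheaf $\F$}
Let $\rho:(X\times V)\setminus\X_V\to V$ be the projection. The stalk of $R^k\rho_!\Q$ at $v$ is $H^k_c(X\setminus\X_v)=H^k(X,\X_v)$. Since $X\setminus\X_v$ is affine, Fact \ref{af} gives
\begin{equation}
\label{low}
R^k\rho_!\Q=0,\qquad k<2n.
\end{equation}
We set
$$
\F:=R^{2n}\rho_!\Q,\qquad\text{so that}\qquad \F_v=H^{2n}(X,\X_v),\quad \F_0=0 .
$$
The same construction gives a sheaf on $\PP$ whose pull-back to $V\setminus\{0\}$ is $\F$; we denote it by $\F$ as well. Let us regard the groups $H^k(X)$ as constant sheaves on $\PP$. By (\ref{low}) and the sequence of the pair, we have
\begin{equation}
\label{wl}
H^k(X)\simeq R^k\pi_*\Q,\qquad k\leq 2n-2,
\end{equation}
and there is an exact sequence
\begin{equation}
\label{seq}
0\to H^{2n-1}(X)\to R^{2n-1}\pi_*\Q\to\F\stackrel{e}{\to}H^{2n}(X)\to R^{2n}\pi_*\Q .
\end{equation}
The map $e$ is also defined over $V$. We say that $\zeta\in H^{2n}(X)$ {\em lifts over} $S$ if $\F$ has a section $\sigma$ over $S$ such that $e(\sigma)$ is the constant section $\zeta$. In particular, $\zeta$ lifts over the point $p$ if and only if $\zeta_{|\X_p}=0$.

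Over $\PP^*$, the sheaf $\F$ is a local system of rank
$$
r=\dim P+b_{2n-1}(\X_t)-b_{2n-1}(X).
$$

\begin{defi}
The embedding is \underline{exceptional} if $\dim P=1$ and $b_{2n-1}(\X_t)=b_{2n-1}(X)$.
\end{defi}

If the embedding is not exceptional, then either $P=0$ or $r\geq2$.

Finally, we fix a closed algebraic subset $Z\subseteq X^\vee$ of codimension at least two in $\PP$, as follows. If $X^\vee$ is not a hypersurface, then $Z=X^\vee$. Otherwise, we take $Z$ so large that $X^\vee\setminus Z$ is smooth, Fact \ref{lef} applies at each of its points, and $\F$ restricts to a local system on it. In this case $X^\vee\setminus Z$ is connected and dense in $X^\vee$.

\section{The singularities of a primitive class}
\label{main}

\subsection{Extension in codimension two}

\begin{lm}
\label{two}
Let $Y\subseteq\PP$ be a closed algebraic subset of codimension at least two, and let $\zeta\in H^{2n}(X)$.

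\n
{\rm (i)} If $U\subseteq\PP$ is open and $\zeta$ lifts over $U\setminus Y$, then $\zeta_{|\X_p}=0$ for every $p\in U$.

\n
{\rm (ii)} Every section of $\F$ over $\PP\setminus Y$ vanishes at some point. In particular, if $\zeta$ lifts over $\PP\setminus Y$, then $\zeta=0$.
\end{lm}
{\em Proof.} Let $B$ be an open ball in a complex affine plane of $V$. We claim that {\em every section of $\F$ over $\partial B$ extends to $\overline B$.}

Let $C\subseteq\C^{d+1}$ be the cone over $X$. The manifold $\rho^{-1}(B)$ has dimension $2n+2$. It is Stein, being isomorphic to the closed analytic subset $\{(y,v)\in C\times B : v(y)=1\}$ of $\C^{d+1}\times B$. By (\ref{low}) and the Leray spectral sequence with compact supports, $H^1_c(B,\F)$ injects into $H^{2n+1}_c(\rho^{-1}(B))$, which is zero by Fact \ref{af}. The claim follows from the exact sequence
$$
H^0(\overline B,\F)\to H^0(\partial B,\F)\to H^1_c(B,\F).
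$$

(i) Let $v\in V$ represent $p$. A general affine plane through $v$ meets the cone over $Y$ in a finite set. In this plane, take a ball $B$ centered at $v$, so small that $\partial B$ lies over $U\setminus Y$. The lift of $\zeta$ over $\partial B$ extends to a section $\sigma$ over $\overline B$. Since $e(\sigma)$ is locally constant and $\overline B$ is connected, $e(\sigma)=\zeta$ at $v$.

(ii) Take a line in $\PP$ which misses $Y$ and contains a point $t\in\PP^*$. Let $B$ be a ball centered at $0$ in the corresponding plane of $V$. Pull the given section back to $\partial B$ and extend it to $\overline B$. The extension vanishes near $0$, because $\F_0=0$. Along a radius of $\overline B$ lying over $t$, the sheaf $\F$ is constant away from $0$. Hence the given section vanishes at $t$.
\fine

\subsection{Extension in codimension one}
Let $u:\PP^*\to\PP\setminus Z$ be the inclusion, and set $\G:=u_*(\F_{|\PP^*})$.

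\begin{lm}
\label{one}
Over $\PP\setminus Z$, the natural map $\F\to\G$ is injective. If $r\geq2$, it is an isomorphism.
\end{lm}
{\em Proof.} We may assume that $X^\vee$ is a hypersurface. Let $a\in X^\vee\setminus Z$, and let $\Delta$ and $t$ be as in Fact \ref{lef}. Then $\G_a\subseteq\F_t$ is the subspace of invariants of the local monodromy, and
$$
H^{2n}(X\times\Delta,\X_\Delta)=\F_a,\qquad H^{2n}(X\times\Delta,\X_t)=\F_t .
$$
As only one $2n$-cell is attached, the sequence of the triple $(X\times\Delta,\X_\Delta,\X_t)$ reads
\begin{equation}
\label{node}
0\to\F_a\to\F_t\to\Q .
\end{equation}
Thus $\F_a\subseteq\G_a\subseteq\F_t$, and $\F_a$ has codimension at most one in $\F_t$. This proves the injectivity.

The quotient $\G/\F$ is a local system on the connected manifold $X^\vee\setminus Z$. Suppose that it is not zero. Then it has rank one, and $\G_a=\F_t$ for every $a$. So $\G$ is a local system of rank $r$ on $\PP\setminus Z$. It is constant, because $\PP\setminus Z$ is simply connected. The sections of $\G/\F$ form a space of dimension at most one. Hence, if $r\geq2$, some non zero constant section of $\G$ is a section of $\F$. It vanishes nowhere, contradicting Lemma \ref{two}.(ii).
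\fine

\subsection{The Leray class detects triviality}
For $U\subseteq\PP$ open, let $L^kH^{2n}(\X_U)$ be the Leray filtration, i.e.\ the image of ${\mathbb H}^{2n}(U,\tau_{\leq 2n-k}R\pi_*\Q)$, where $\tau$ is the ordinary truncation.

\begin{lm}
\label{lift}
If $(q^*\zeta)_{|\X_U}\in L^2H^{2n}(\X_U)$, then $\zeta$ lifts over $U$.
\end{lm}
{\em Proof.} By (\ref{wl}), the direct images of $\Q$ under $X\times U\to U$ and under $\X_U\to U$ have the same truncation $\tau_{\leq 2n-2}$. So $(q^*\zeta)_{|\X_U}$ is the restriction of a class $\eta\in L^2H^{2n}(X\times U)$, and such a class vanishes on every fiber $X\times\{p\}$. The class $\zeta\times1-\eta$ vanishes on $\X_U$, hence it comes from a class in $H^{2n}(X\times U,\X_U)$. The restrictions of the latter to the fibers form a section of $\F$ which lifts $\zeta$.
\fine

If $\zeta$ is primitive, then $q^*\zeta$ vanishes on the smooth fibers of $\pi$. It therefore has a {\em Leray class}
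$$
\lambda_U(\zeta)\;\in\;L^1H^{2n}(\X_{U^*})/L^2H^{2n}(\X_{U^*})\;\subseteq\;H^1(U^*,R^{2n-1}\pi_*\Q).
$$
The following is the core of this note.

\begin{pr}
\label{core}
Assume that the embedding is not exceptional, and let $\zeta\in P$.

\n
{\rm (i)} $\zeta=0$ if and only if $\lambda_\PP(\zeta)=0$.

\n
{\rm (ii)} $\zeta_{|\X_p}=0$ if and only if $\lambda_U(\zeta)=0$ for some neighborhood $U$ of $p$.
\end{pr}
{\em Proof.} If $\zeta_{|\X_p}=0$, then $q^*\zeta$ vanishes over a neighborhood of $p$, because $\pi$ is proper. So the ``only if'' parts are clear.

For the converse we may assume that $P\neq0$, so that $r\geq2$. Suppose that $\lambda_U(\zeta)=0$. By Lemma \ref{lift}, $\zeta$ lifts over $U^*$. By Lemma \ref{one}, the lift extends to a section $\sigma$ over $U\setminus Z$. This is still a lift, since $e(\sigma)$ is locally constant. Now apply Lemma \ref{two}.
\fine

\begin{rmk}
\label{int}
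{\rm If $r\geq2$, Proposition \ref{core} holds for integral primitive classes, torsion classes included. Only Lemma \ref{one} needs a comment. The integral version of (\ref{node}) shows that $\G_a/\F_a$ embeds in ${\mathbb Z}$. This group is zero after tensoring with $\Q$, hence it is zero.}
\end{rmk}

\subsection{The invariants of de Cataldo and Migliorini}
\label{defs}
The definitions in \cite{dcm} start from a decomposition \cite{bbd}
$$
R\pi_*\Q\;\simeq\;\bigoplus_{i\in{\mathbb Z},\,j\geq0}K_{ij},\qquad K_{ij}=IC(L_{ij})[-i-(2n-1+d)],
$$
where $L_{ij}$ is a local system on a stratum of codimension $j$ in $\PP$. For $\zeta\in P$, write $q^*\zeta=\sum\zeta_{ij}$ with $\zeta_{ij}\in{\mathbb H}^{2n}(\PP,K_{ij})$. The global invariants are
$$
[q^*\zeta]_0:=\sum_j\zeta_{0j},\qquad s(\zeta):=\zeta_{00}\in I\!H^1(\PP,L_{00}).
$$
The local invariants $[\zeta_{|\X_p}]_0$ and $s(\zeta)_p$ are their germs at $p$, in the stalk $(R^{2n}\pi_*\Q)_p=H^{2n}(\X_p)$. Such a germ is zero if and only if the class vanishes over some neighborhood of $p$.

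We only need to know in which degrees the summands lie. By the construction of $IC$:

(a) $K_{ij}$ has no cohomology sheaves in degrees less than $2n-1+i+j$;

(b) outside the strata of codimension at least two, $K_{ij}$ is a single sheaf placed in degree $2n-1+i+j$, and it is zero if $j\geq2$.

\n
Over $\PP^*$, the cohomology sheaves of $R\pi_*\Q$, and hence those of its direct summands, are locally constant. Therefore:

(c) over $\PP^*$, we have $K_{ij}=0$ for $j>0$, and $K_{i0}$ is the local system $R^{2n-1+i}\pi_*\Q$ placed in degree $2n-1+i$.

\n
By (a), the only component with $i\geq1$ that can be non zero is $\zeta_{10}\in I\!H^0(\PP,L_{10})$. This is the section $t\mapsto\zeta_{|\X_t}$, which vanishes. Thus
\begin{equation}
\label{sum}
q^*\zeta=[q^*\zeta]_0+\sum_{i\leq-1,\;j\geq 0}\zeta_{ij}.
\end{equation}

\subsection{These invariants detect triviality}
The next two statements are the main results of \cite{dcm}. In both, the ``only if'' parts hold because the components of the zero class are zero.

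\begin{pr}
\label{zero}
Let $\zeta\in P$, the embedding being arbitrary.

\n
{\rm (i)} $\zeta=0$ if and only if $[q^*\zeta]_0=0$.

\n
{\rm (ii)} $\zeta_{|\X_p}=0$ if and only if $[\zeta_{|\X_p}]_0=0$.
\end{pr}
{\em Proof.} Let $Y$ be the union of $Z$ and of the strata of codimension at least two. By (b), over $\PP\setminus Y$ all the $K_{ij}$ with $i\leq-1$ lie in degrees at most $2n-2$, except possibly $K_{-1,1}$. The latter is, up to shift, a subsheaf of $R^{2n-1}\pi_*\Q$ supported on $X^\vee$. By the injectivity in Lemma \ref{one}, it maps to zero in $\F$. By (\ref{seq}), it then lies in a constant sheaf, so it is zero over $\PP\setminus Y$.

Suppose that $[q^*\zeta]_0$ vanishes over $U$, where $U=\PP$ in case (i) and $U$ is a neighborhood of $p$ in case (ii). By (\ref{sum}), the restriction of $q^*\zeta$ lies in $L^2H^{2n}(\X_{U\setminus Y})$. Apply Lemmas \ref{lift} and \ref{two}.
\fine

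\begin{pr}
\label{sing}
Let $\zeta\in P$. Assume that the embedding is not exceptional; by Proposition \ref{excp}, this holds for the embedding given by $|m\LL|$, for every $m\geq2$.

\n
{\rm (i)} $\zeta=0$ if and only if $s(\zeta)=0$.

\n
{\rm (ii)} $\zeta_{|\X_p}=0$ if and only if $s(\zeta)_p=0$.
\end{pr}
{\em Proof.} Suppose that $s(\zeta)$ vanishes over $U$. By (\ref{sum}) and (c), over $U^*$ the class $q^*\zeta$ comes from the $K_{i0}$ with $i\leq-1$, which lie in degrees at most $2n-2$. So $\lambda_U(\zeta)=0$, and Proposition \ref{core} applies.
\fine

\section{Exceptional embeddings}
\label{exc}
A smooth quadric surface in $\PP^3$ is exceptional: $P$ is spanned by the difference of the two rulings, and neither the quadric nor a smooth conic has cohomology in degree one. We show that both parts of Proposition \ref{sing} fail for every exceptional embedding, so that its hypothesis is necessary as well as sufficient.

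\begin{pr}
\label{excp}
{\rm (i)} Suppose that the embedding is exceptional, and let $0\neq\zeta\in P$. Then $s(\zeta)=0$, and so $s(\zeta)_p=0$ for all $p$. On the other hand, $X^\vee$ is a hypersurface and $\zeta_{|\X_p}\neq0$ for every $p\in X^\vee$.

\n
{\rm (ii)} For $m\geq2$, the embedding given by $|m\LL|$ is not exceptional.
\end{pr}
{\em Proof.} (i) By (\ref{seq}), $L_{00}$ is the constant local system $H^{2n-1}(X)$. Hence $s(\zeta)\in H^1(\PP)\otimes H^{2n-1}(X)=0$.

Over $\PP^*$, the map $e$ identifies $\F$ with the constant sheaf $\Q\zeta$. By the injectivity in Lemma \ref{one}, it identifies $\F$ with a subsheaf of $\Q\zeta$ over $\PP\setminus Z$. By Lemma \ref{two}.(ii), this subsheaf is proper. So $X^\vee\neq Z$, and the local system $\F_{|X^\vee\setminus Z}$ is zero. It follows that $\zeta_{|\X_p}\neq0$ for $p\in X^\vee\setminus Z$. The same holds on all of $X^\vee$, because the support of a section of $R^{2n}\pi_*\Q$ is closed.

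(ii) The space $P$ is the same for $\LL$ and for $m\LL$. Let $\ell$ be a section of $\LL$ defining a smooth hyperplane section. The section $\ell^m$ of $m\LL$ is not transversal to zero, so it gives a point of the dual variety for $|m\LL|$. Its zero set is that of $\ell$, on which every primitive class vanishes. By (i), the embedding cannot be exceptional.
\fine

\end{document}
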